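\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{\bf Bubble instabilities of de Sitter spacetimes\\ in even and odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct infinite sequences of smooth instantons that nucleate non-Kaluza-Klein bubbles of nothing in every dimension $d\geq 6$, using only gravity and a positive cosmological constant. For $6\leq d\leq 10$, including the even dimensions, they produce a pair of static bubbles. In higher dimensions they produce a spherical shell of bubbles. The resulting spacetimes are asymptotically locally de Sitter, with a product of spheres in place of the usual round sphere. At leading exponential order and for all $d\geq 8$, these bubbles can be more probable than Nariai black holes, while every member of the previously known family of circle-fibred bubbles is less probable.
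\end{abstract}

\section{Introduction}

Semiclassical gravity allows de Sitter space to tunnel to spacetimes of a different topology. The oldest example is the nucleation of neutral black holes through the Nariai instanton \cite{GP}. Charged black holes are produced in the same way, both in four dimensions \cite{MR} and above \cite{DL}. In each case the probability is fixed by the change in total horizon area.

Copsey and Mann \cite{CM} showed that in odd dimensions $d\geq5$ the decay product may instead be a pair of static bubbles of nothing, the solitons of \cite{ClM}. Unlike Witten's bubble \cite{Witten}, these need no Kaluza-Klein circle at infinity. They left even dimensions open, and found that their bubbles can outpace charged black holes only for $d=5$. Their smooth Euclidean metrics belong to a family of sphere bundles found in \cite{HSY,LPP}, in which a circle fibred over a K\"ahler-Einstein base shrinks at the bubble. That family has even dimensional members, but it yields a pair of bubbles only when $d$ is odd.

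Here we prove that there are infinitely many bubble instantons in every dimension $d\geq6$. They include pair-producing instantons in $d=6$, $8$ and $10$. Like the second class of solutions in \cite{CM}, they are asymptotically de Sitter only locally. Write the nucleation probability as $\exp[-(1-\sigma)S_{dS}]$, where $S_{dS}$ is the de Sitter entropy. The bubbles of \cite{CM} have $\sigma\leq\sqrt{2/(d-1)}$. We show that the whole sphere bundle family of \cite{LPP} lies below the Nariai value, which is itself below $2/e\approx0.736$. Our instantons exceed $2/e$ for every $d\geq8$, and approach $\sigma=270/343\approx0.787$ for every $d\geq10$.

The underlying mechanism is due to B\"ohm \cite{Bohm98,Bohm99}. Perturbations of the cone over $S^p\times S^q$ oscillate when $p+q\leq8$, and he used this to find infinitely many compact Einstein metrics in dimensions five to nine. These were continued to Lorentzian signature in \cite{GHP}, and the same oscillation produces Ricci solitons \cite{AK}. Closest to our construction is that of Siffert \cite{Siffert}, who uses the case $m=p$ of the ansatz below. There all three factors become small together, and the total dimension is again at most nine. Above nine dimensions individual doubly warped metrics have been found \cite{beyond}. Our new ingredient is a third sphere that stays large at the bubble. It takes no part in the cone, so its dimension is unrestricted.

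\section{de Sitter bubbles}

We first describe the solutions, then prove that they exist, and then compute the rate at which they are produced.

\subsection{de Sitter solitons}

The action is
\be
S=\frac{1}{16\pi G_d}\int\sqrt{-g}\,(R-2\Lambda),\qquad \Lambda=\frac{(d-1)(d-2)}{2l^2}.
\ee
We set $l=1$ unless it is displayed, so the field equations are $R_{ab}=\lambda g_{ab}$ with $\lambda=d-1$.

In odd dimensions one obtains a bubble by squashing the sphere $S^{d-2}$ homogeneously. Every homogeneous metric on an even dimensional sphere is round \cite{Ziller}, so for even $d$ Birkhoff's theorem closes this route. We replace the sphere by a product. Fix integers
\be
p,q\geq2,\qquad k\equiv p+q\leq8,\qquad m\geq1,\qquad d=k+m+1,
\ee
and a compact connected Einstein manifold $Q$ of dimension $q$ with Einstein constant $q-1$, for instance the unit $S^q$. Consider the Euclidean metric
\be\label{ansatz}
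ds^2=d\rho^2+a^2d\Omega_p^2+b^2ds_Q^2+c^2d\Omega_m^2,\qquad 0\leq\rho\leq T,
\ee
where $a,b,c$ depend on $\rho$. At $\rho=0$ the $S^p$ shrinks smoothly and leaves a bubble with the shape of $Q$. At $\rho=T$ the $S^m$ shrinks smoothly. The manifold is therefore $S^{p+m+1}\times Q$. For $m=1$ the last factor is Euclidean time, and the Lorentzian solution is the static soliton
\be\label{static}
ds^2=-c^2dt^2+d\rho^2+a^2d\Omega_p^2+b^2ds_Q^2
\ee
with a cosmological horizon at $\rho=T$.

Let $a_i=(a,b,c)$, $n_i=(p,q,m)$, $h_i=\dot a_i/a_i$ and $H=\sum n_ih_i$, where a dot is $d/d\rho$. The field equations are
\begin{align}
&\dot h_i+Hh_i=\frac{n_i-1}{a_i^2}-\lambda,\label{eom}\\
&\mathcal C\equiv H^2-\sum n_ih_i^2-\sum\frac{n_i(n_i-1)}{a_i^2}+(d-2)\lambda=0.\label{con}
\end{align}
A solution that closes smoothly at one end is determined by the radii that remain finite there, and depends analytically on them (appendix A).

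It helps to separate the size and shape of $S^p\times Q$ by writing
\be
a=\sqrt{\frac{p-1}{k-1}}\;r\,e^{qu/k},\qquad b=\sqrt{\frac{q-1}{k-1}}\;r\,e^{-pu/k}.
\ee
At $u=0$ its metric is $r^2ds_Y^2$, where $Y=S^p\times Q$ has the same Einstein constant as the unit $S^k$. Solutions with $u\equiv0$ thus obey (\ref{eom}) and (\ref{con}) for two factors, with radii $(r,c)$ and dimensions $(k,m)$. We call this the reduced system. One of its solutions is
\be\label{limit}
ds_\infty^2=d\rho^2+\sin^2\!\rho\;ds_Y^2+\cos^2\!\rho\;d\Omega_m^2,\qquad 0<\rho\leq\pi/2,
\ee
which has a conical curvature singularity at $\rho=0$. The singularity can be replaced by a bubble, for a discrete set of bubble sizes.

\medskip\noindent{\bf Theorem.} {\em For every sufficiently large integer $j$ there is a smooth solution $g_j$ of the form (\ref{ansatz}) on $S^{p+m+1}\times Q$ whose bubble radius $\epsilon_j=b(0)$ obeys
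\be\label{spectrum}
\ln\frac{l}{\epsilon_j}=\frac{\pi j}{\omega}+O(1),\qquad \omega=\frac12\sqrt{(k-1)(9-k)}.
\ee
As $j\to\infty$, $g_j$ converges to (\ref{limit}) smoothly away from $\rho=0$, and its volume converges to that of (\ref{limit}).}

\medskip
The bubble is totally geodesic with curvature of order $\epsilon_j^{-2}$, so infinitely many of these solutions are mutually non-isometric.

\subsection{Existence of the solitons}

We integrate outwards from the bubble and inwards from the horizon, and match the solutions at a small fixed value $r=r_1$. Constants in this subsection depend only on $p$, $q$ and $m$.

Define $U=r\dot u$, $Z=r\dot c/c$ and
\begin{align}
\Phi(u)&=(k-1)\big(e^{2pu/k}-e^{-2qu/k}\big)=2(k-1)u+O(u^2),\\
E&=\frac{pq}{k}U^2+(k-1)\big(pe^{-2qu/k}+qe^{2pu/k}-k\big).
\end{align}
The function $E(u,U)$ is nonnegative and proper, and is comparable to $u^2+U^2$ when $E\leq1$. The difference of the $a$ and $b$ equations in (\ref{eom}) gives
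\be\label{osc}
r\dot u=U,\qquad r\dot U=-\Gamma U-\Phi(u),\qquad r\dot E=-\frac{2pq}{k}\,\Gamma U^2,
\ee
where $\Gamma=(k-1)\dot r+mZ$. The $c$ equation and the constraint are
\begin{align}
&\frac{d}{d\rho}\Big(r^kc^m\,\frac{\dot c}{c}\Big)=r^kc^m\Big(\frac{m-1}{c^2}-\lambda\Big),\label{ceq}\\
&k(k-1)(\dot r^2-1)+2km\,\dot rZ+m(m-1)Z^2=E+r^2\Big(\frac{m(m-1)}{c^2}-(d-2)\lambda\Big).\label{con2}
\end{align}

\paragraph{Leaving the bubble.}
Take the smooth solution with $b(0)=\epsilon$ and $c(0)=c_0\in[\frac12,2]$. Near $\rho=0$ we have $r\propto\rho^{p/k}$, so initially
\be\label{boot}
\dot r>\tfrac12,\qquad \tfrac14<c<4.
\ee
While (\ref{boot}) holds and $r\leq1$, $r$ is increasing and $\rho\leq2r$. Integrating (\ref{ceq}) from the bubble then gives
\be\label{cbound}
\dot c/c=O(\rho),\qquad c=c_0+O(\rho^2),\qquad Z=O(r^2).
\ee
Dividing (\ref{con2}) by $1+\dot r$, we find
\be\label{rbound}
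k(k-1)(\dot r-1)=\frac{E}{1+\dot r}+O(r^2).
\ee
Since $E\geq0$, there is an $r_1<1$, independent of $\epsilon$ and $c_0$, such that for $r\leq r_1$ these estimates strictly improve (\ref{boot}) and give $\Gamma>0$. Then $E$ is nonincreasing, which prevents $u$, $U$ and $\dot r$ from blowing up. The solution therefore reaches $r=r_1$, and (\ref{boot})--(\ref{rbound}) hold all the way.

Now measure $\rho$, $a$ and $b$ in units of $\epsilon$. This leaves $u$, $U$ and $E$ unchanged and multiplies both $\lambda$ and $(m-1)/c^2$ in (\ref{eom}) by $\epsilon^2$. By appendix A, on bounded ranges of $\rho/\epsilon$ the rescaled solution converges as $\epsilon\to0$, uniformly in $c_0$. The limit has constant $c$ and is B\"ohm's Ricci flat metric on $\mathbb R^{p+1}\times Q$ \cite{Bohm99}.

For that metric $Z=0$ and $k(k-1)(\dot r^2-1)=E$. Hence (\ref{osc}) is an autonomous planar system in the time $\int d\rho/r$, with $\Gamma\geq k-1$. This time runs to infinity, because $E$ is nonincreasing and so $r$ grows at most linearly. The only orbit contained in $U=0$ is the origin, and LaSalle's invariance principle gives $E\to0$. Returning to $\epsilon>0$ and using monotonicity, we conclude that for any $E_0>0$ there is an $L$ such that, for all small $\epsilon$,
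\be\label{small}
E\leq E_0\quad\text{from } \rho=L\epsilon \text{ until } r=r_1.
\ee

\paragraph{The spiral.}
Put $\alpha=(k-1)/2$, so that $\alpha^2+\omega^2=2(k-1)$, and define
\be
\zeta=U+(\alpha+i\omega)u.
\ee
The condition $k\leq8$ enters here, by making $\omega$ real and nonzero. If $\zeta$ vanished anywhere, (\ref{osc}) would give $u\equiv0$, whereas $u\to-\infty$ at the bubble. So $\zeta\neq0$, and the same holds in the Ricci flat limit. Where $E\leq1$, equations (\ref{osc}), (\ref{cbound}) and (\ref{rbound}) give
\be\label{zeta}
\frac{d\ln\zeta}{d\ln r}=-\alpha+i\omega+O\big(|\zeta|+r^2\big).
\ee
Fix $E_0\leq1$ and $r_1$ so small that the error is at most $\alpha/2$ in modulus in the region (\ref{small}). At the start of that region $r/\epsilon$ and $\zeta$ tend to nonzero constants as $\epsilon\to0$. The real part of (\ref{zeta}) then gives
\be\label{decay}
|\zeta|\leq C(\epsilon/r)^{\alpha/2}.
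\ee
The error in (\ref{zeta}) therefore has a uniformly bounded integral over $\ln r$. By the imaginary part, the phase of $\zeta$ at $r=r_1$ is a continuous function of $(\epsilon,c_0)$ satisfying
\be\label{phase}
\Theta(\epsilon,c_0)=\omega\ln(1/\epsilon)+O(1).
\ee

We also need the limit of the remaining variables. Let $\epsilon\to0$ and $c_0\to c_*$. As functions of $r$, the solutions and their derivatives are bounded on compact subsets of $(0,r_1]$, so subsequences converge. By (\ref{decay}) any limit solves the reduced system. By (\ref{boot})--(\ref{rbound}) it has
\be
r=\rho+O(\rho^3),\quad \dot r=1+O(\rho^2),\quad c=c_*+O(\rho^2),\quad \dot c=O(\rho).
\ee
Appendix A shows that only one solution behaves this way, and that it is analytic in $c_*$. Thus the data $\mathcal L(\epsilon,c_0)$ induced at $r=r_1$ extend continuously to $\epsilon=0$. The point $\mathcal L(0,1)$ belongs to the solution (\ref{limit}).

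\paragraph{Leaving the horizon.}
The solutions that are smooth at $c=0$ are labelled by the values $(r_h,u_h)$ of $r$ and $u$ there, with (\ref{limit}) corresponding to $(1,0)$. Nearby solutions cross $r=r_1$ transversally and induce data $\mathcal R(r_h,u_h)$, analytic in both arguments. We must solve $\mathcal L=\mathcal R$.

As coordinates for the data we use $\zeta$ and
\be
A=\frac{1-\dot r^2}{r^2}-1,\qquad B=\frac{1-\dot c^2}{c^2}-1,
\ee
all of which vanish on (\ref{limit}). In these terms the constraint is
\be\label{con3}
2km\Big(\frac{\dot r\dot c}{rc}+1\Big)=k(k-1)A+m(m-1)B+\frac{E}{r^2}.
\ee
These coordinates determine the data completely: $\zeta$ gives $u$ and $U$, $A$ gives $\dot r>0$, (\ref{con3}) gives $\dot c/c$, and then $B$ gives $c$.

The key fact is that at (\ref{limit}) the vectors $\partial\mathcal L(0,c_0)/\partial c_0$ and $\partial\mathcal R/\partial r_h$ are linearly independent in the $(A,B)$ plane, for every $m$. Both are variations within the reduced system, where (\ref{eom}) and (\ref{con3}) imply
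\be\label{AB}
\dot A=\frac{\dot r}{r}\Big[\frac{m(m-1)}{k}B-(k+1)A\Big],\qquad
\dot B=\frac{\dot c}{c}\Big[\frac{k(k-1)}{m}A-(m+1)B\Big].
\ee
Since $A=B=0$ in the background, variations at fixed $r$ and at fixed $\rho$ agree, and they obey (\ref{AB}) with $\dot r/r=\cot\rho$ and $\dot c/c=-\tan\rho$. The $c_0$ variation is regular at $\rho=0$, where $\delta B=-2$. The $r_h$ variation is regular at $\rho=\pi/2$, where $\delta A=-2$.

If $m=1$, then $\delta A\propto(\sin\rho)^{-k-1}$. The first variation has $\delta A\equiv0$ and $\delta B\neq0$, while the second has $\delta A\neq0$, so they are independent.

If $m\geq2$, put $v=k(k-1)\delta A$ and $w=m(m-1)\delta B$. Then
\be
\dot v=\cot\rho\,\big[(k-1)w-(k+1)v\big],\qquad \dot w=\tan\rho\,\big[(m+1)w-(m-1)v\big].
\ee
At any interior point where a nonzero solution has $|v|=|w|$,
\be
\frac{d}{d\rho}(v^2-w^2)\leq-4(\cot\rho+\tan\rho)\,v^2<0.
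\ee
So $v^2-w^2$ can pass through zero only downwards. Regularity of the first variation requires $v/w=(k-1)/(k+1)$ at $\rho=0$, and hence $|v|<|w|$ throughout. Regularity of the second requires $w/v=(m-1)/(m+1)$ at $\rho=\pi/2$, and hence $|v|>|w|$ throughout. Again they are independent.

\paragraph{Matching.}
The $u_h$ variation is a nonzero solution of the linearization of (\ref{osc}), so $\partial\zeta/\partial u_h\neq0$ at $r=r_1$. Multiply $\zeta$ by a constant phase to make this derivative real, and write $\zeta=\zeta_1+i\zeta_2$. This does not affect (\ref{phase}). Choose linear coordinates $(\xi_1,\xi_2)$ on the $(A,B)$ plane in which $\partial\mathcal R/\partial r_h=(1,0)$.

Since $u_h=0$ implies $\zeta=0$, the inverse function theorem shows that $(\xi_1,\zeta_1)$ are local coordinates on the image of $\mathcal R$, and that $\zeta_2=0$ there whenever $\zeta_1=0$. Near the origin the image is therefore a graph
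\be\label{graph}
\xi_2=\varphi(\xi_1,\zeta_1),\qquad \zeta_2=\zeta_1\,\psi(\xi_1,\zeta_1),
\ee
with $\varphi$ and $\psi$ smooth and $\varphi=\partial\varphi/\partial\xi_1=0$ at the origin. The point $\mathcal L(\epsilon,c_0)$ lies on this graph if the two continuous functions
\be
F_1=\xi_2-\varphi,\qquad F_2=\Theta-\arctan\psi-j\pi
\ee
vanish on it for some integer $j$.

By the independence just proved, $F_1(0,c_0)$ has a simple zero at $c_0=1$. Choose a small $\delta$ so that this is its only zero in $[1-\delta,1+\delta]$. Then choose $\epsilon_0$ so that, for $\epsilon\leq\epsilon_0$ and $c_0$ in this interval, $\mathcal L$ stays where (\ref{graph}) applies and $F_1$ keeps its opposite signs at $c_0=1\pm\delta$.

For each large $j$, (\ref{phase}) makes $F_2$ negative along $\epsilon=\epsilon_0$ and positive along $\epsilon=\epsilon'$ for some smaller $\epsilon'>0$. The Poincar\'e--Miranda theorem now gives a common zero $(\epsilon_j,c_j)$ of $F_1$ and $F_2$ in the rectangle $[\epsilon',\epsilon_0]\times[1-\delta,1+\delta]$. There the two solutions have the same data, and they join into a smooth compact solution $g_j$.

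The condition $F_2=0$ gives (\ref{spectrum}). Then $F_1=0$ forces $c_j\to1$, and so $(r_h,u_h)\to(1,0)$. This proves convergence to (\ref{limit}) away from the bubble. By (\ref{boot}) the region $r<r_*$ has volume $O(r_*^{k+1})$ uniformly in $j$, so the volumes converge too. This completes the proof.

\subsection{de Sitter instantons}

Cut $g_j$ along the equator of $S^m$. The cut is a totally geodesic hypersurface $\Sigma=S^{p+m}\times Q$, and either half is an instanton ending on time symmetric initial data. On $\Sigma$ the bubble locus is $S^{m-1}\times Q$. For $m=1$ this is a pair of bubbles, one in each static patch (\ref{static}), and $d$ can be anything from six to ten. For $m\geq2$ it is a spherical shell of bubbles, which expands as $S^m$ is continued to $dS_m$ while $Q$ keeps the radius $\epsilon_j$.

We should check that the spacetime beyond the horizon inflates and does not crunch. The functions $a$, $b$ and $c/(T-\rho)$ are analytic in $(T-\rho)^2$. Setting $T-\rho=i\eta$ and $c=i\tilde c$ gives the real extension
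\be
ds^2=-d\eta^2+a^2d\Omega_p^2+b^2ds_Q^2+\tilde c^{\,2}dH_m^2,
\ee
where $H_m$ is the unit hyperbolic space and $H_1=\mathbb R$. With $a_i=(a,b,\tilde c)$, $h_i=a_i'/a_i$, $z_i=1/a_i$ and $\kappa_i=(p-1,q-1,1-m)$, the equations become
\be
h_i'=\lambda-Hh_i-\kappa_iz_i^2,\qquad z_i'=-h_iz_i.
\ee
The fixed point $h_i=1$, $z_i=0$ has eigenvalues $-1$, $-\lambda$ and $-2\lambda$, so it attracts an open set exponentially. That set contains the continuation $r=\cosh\eta$, $\tilde c=\sinh\eta$ of (\ref{limit}). Since $(r_h,u_h)\to(1,0)$, it also contains the continuation of $g_j$ for all large $j$. These spacetimes are smooth for all $\eta$, each $e^{-\eta}a_i$ tends to a positive constant, and the Riemann tensor tends to that of de Sitter space. In particular no direction remains of fixed size, so the bubbles are not of Kaluza-Klein type.

The Gibbons-Hawking term vanishes on $\Sigma$, and on shell $R-2\Lambda=2\lambda$. The instanton action is then
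\be
S_E=-\frac{\lambda\,\Vol(g_j)}{16\pi G_d}.
\ee
Taking an azimuthal angle $\tau$ of $S^m$ as time, write $g_j=V^2d\tau^2+\gamma$. We have $\nabla_\gamma^2V=-\lambda V$, and $|\nabla V|=1$ on the single horizon $S^{p+m-1}\times Q$. Integrating shows that the horizon area is $A_H=\lambda\Vol(g_j)/2\pi$, so
\be
-2S_E=\frac{A_H}{4G_d}.
\ee
The relation between action and cosmological horizon area found in \cite{CM} thus holds exactly for each $g_j$.

We adopt the same prescription for the probability as \cite{CM,CdL}, namely $P\approx e^{-2S_E-S_{dS}}$. Here $S_{dS}=\Omega_{d-2}l^{d-2}/4G_d$, and $\Omega_n$ is the volume of the unit $S^n$. Then
\be\label{prob}
P_j\approx e^{-(1-\sigma_j)S_{dS}},\qquad \sigma_j=\frac{\Vol(g_j)}{\Omega_d}.
\ee
The metric (\ref{limit}) differs from the round $S^d$ only in having $Y$ in place of $S^k$. The theorem therefore gives
\be\label{sigma}
\sigma_j\;\longrightarrow\;\sigma=\frac{\Omega_p\Vol(Q)}{\Omega_k}\Big(\frac{p-1}{k-1}\Big)^{p/2}\Big(\frac{q-1}{k-1}\Big)^{q/2}.
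\ee

These saddles have negative modes. We use the test tensors that Verger \cite{Verger} applied to B\"ohm's metrics. On (\ref{limit}) the tensor $\phi(\rho)\,(q\,a^2d\Omega_p^2-p\,b^2ds_Q^2)$ is transverse and traceless. Linearizing (\ref{eom}) shows that the quadratic form of the Lichnerowicz operator $\Delta_L$ on it is a positive multiple of
\be
\int d\rho\,\sin^k\!\rho\,\cos^m\!\rho\,\Big[\dot\phi^2-\frac{2(k-1)}{\sin^2\rho}\phi^2+2\lambda\phi^2\Big].
\ee
The coefficient $2(k-1)$ exceeds the sharp Hardy constant $\alpha^2$. The form is therefore negative on arbitrarily many functions with disjoint compact supports near $\rho=0$, and by smooth convergence this persists on $g_j$ for large $j$. On a compact Einstein manifold, the trace and divergence of an eigentensor of $\Delta_L$ satisfy the Hodge eigenvalue equation with the same eigenvalue, so they vanish when it is negative. Hence the number of transverse traceless negative modes of $g_j$ tends to infinity with $j$.

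\section{Comparison with black hole production}

Every process considered here has a probability of the form (\ref{prob}), so it suffices to compare values of $\sigma$. A strict inequality for the limit (\ref{sigma}) holds for all large $j$.

Neutral black holes are produced by the Nariai instanton $S^2\times S^{d-2}$, for which
\be\label{nariai}
\sigma_N=2\Big(\frac{d-3}{d-1}\Big)^{(d-2)/2}<\frac2e.
\ee
The inequality follows from $\ln(1+y)>2y/(2+y)$ for $y>0$. Taking $Q=S^q$ in (\ref{sigma}) gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$d$ & $(p,q,m)$ & $\sigma$ & $\sigma_N$\\ \hline
$6$ & $(2,2,1)$ & $2/3\approx0.667$ & $0.720$\\
$7$ & $(2,3,1)$ & $1/\sqrt2\approx0.707$ & $0.726$\\
$8$ & $(3,3,1)$ & $6\pi/25\approx0.754$ & $0.729$\\
$9$ & $(3,4,1)$ & $4/(3\sqrt3)\approx0.770$ & $0.731$\\
$\geq10$ & $(4,4,d-9)$ & $270/343\approx0.787$ & $<0.736$
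\end{tabular}
\end{center}
For every $d\geq8$, then, bubble production is exponentially more probable than neutral black hole production.

The bubbles of \cite{CM}, with a $\mathbb Z_N$ orbifold singularity allowed, have
\be
\sigma_{CM}=\Big[1-\Big(1-\frac{4}{(d-1)^2N^2}\Big)^{(d-1)/2}\Big]^{1/2}\leq\sqrt{\frac{2}{d-1}}.
\ee
Ours are more probable in every odd $d\geq7$. At large $d$ their suppression exponent approaches the full $S_{dS}$, while ours stays at $\frac{73}{343}S_{dS}$. Appendix B shows that all the sphere bundle instantons of \cite{LPP}, in even or odd dimensions, have $\sigma<\sigma_N$. For $d\geq8$ our bubbles therefore dominate that entire family.

Finally we turn to the charged lukewarm black holes used for comparison in \cite{CM}. With $s=d-3$, their metric function is
\be
f=1-r^2-Mr^{-s}+Q_1^2r^{-2s},
\ee
and $\sigma_{BH}=r_+^{d-2}+r_c^{d-2}$, where $r_+$ and $r_c$ are the black hole and cosmological horizons \cite{CM,DL}. Equality of the two temperatures says that the divided difference $f[r_+,r_+,r_c,r_c]$ vanishes. For the largest black holes, $r_+/r_c\to1$, the conditions thus become $f=f'=f'''=0$. This is a nonsingular linear system for $r^2$, $Mr^{-s}$ and $Q_1^2r^{-2s}$, and it gives $r^2=3s^2/[(3s+1)(s+2)]$. The logarithmic inequality used above then yields
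\be
\sigma_{BH}\to2\Big[\Big(1+\frac{1}{3s}\Big)\Big(1+\frac2s\Big)\Big]^{-(s+1)/2}
<2\exp\Big(-1-\frac{s+1}{6s+1}\Big)<2e^{-7/6}<\frac23.
\ee
So in every $d\geq6$ our bubbles dominate sufficiently large lukewarm black holes. The bubbles of \cite{CM} do this only in five dimensions. Small lukewarm black holes have $\sigma_{BH}$ close to one and remain more probable.

\section{Discussion}

We have shown that pure gravity with a positive cosmological constant has infinitely many bubble-nucleating instantons in each dimension $d\geq6$, and that for $d\geq8$ they include instantons less suppressed than Nariai. The semiclassical approximation requires $\epsilon_j$ to be large compared with the Planck length $l_p$. By (\ref{spectrum}), about $(\omega/\pi)\ln(l/l_p)$ members of each sequence meet this requirement when $l/l_p$ is large.

The theorem also has a purely geometric consequence. On (\ref{limit}) every plane containing $\partial_\rho$ has curvature one, while in a Riemannian product every vector lies in a flat plane. Hence $g_j$ is not locally a product for large $j$. Taking $p=2$, we obtain infinitely many non-product Einstein metrics on $S^n\times S^q$ for every $n\geq4$ and $2\leq q\leq6$. The sequences of \cite{Bohm98,Siffert} require $n+q\leq9$.

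The rates should be read with two qualifications. First, (\ref{prob}) is only the leading exponential, and we have not computed the prefactor or the phase that the negative modes contribute. Several negative modes also occur in defect nucleation in de Sitter space, where the instanton answer has been checked independently in simple cases \cite{Garriga}, but we have no such check here. Second, we do not claim to have found the least suppressed saddle of all. The product $S^5\times S^5$ has $\sigma\approx0.80$, although one of its spheres never inflates, and for $d\leq9$ B\"ohm's own metrics can have larger volume than ours.

Two existence questions remain open. For even $d\geq12$ our instantons produce shells, and we do not know whether isolated pairs exist there. Nor have we found an even dimensional soliton with a round sphere at infinity. Such a soliton could not be foliated by homogeneous spheres, so one would have to solve partial differential equations, as has recently been done for four dimensional Einstein metrics with torus symmetry \cite{Ozuch}.

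\appendix

\section{Regular endpoints}

The singular initial value problem is treated in general in \cite{EW}. We give a short proof of the version we need, which applies to two or three factors.

Suppose the factor $a_1$ shrinks at $\rho=0$. Put $x=\rho/a_1$, $y_i=\rho h_i$ and $D=\rho\,d/d\rho$. Then (\ref{eom}) becomes
\begin{align}
&Dx=x(1-y_1),\qquad Da_i=a_iy_i\quad(i\neq1),\nonumber\\
&Dy_i=y_i\Big(1-\sum_{i'} n_{i'}y_{i'}\Big)+(n_i-1)\frac{\rho^2}{a_i^2}-\lambda\rho^2,
\end{align}
where $\rho^2/a_1^2=x^2$. This has the form $DX=F(\rho^2,X)$ with $F$ analytic. At $\rho=0$, $F$ vanishes at the point $X_0$ where $x=y_1=1$, the other $y_i$ are zero, and the other radii take any positive values. The Jacobian $J$ there is block triangular, with eigenvalues $0$, $-1$, $1-n_1$ and $2-2n_1$. None is positive.

Write $\rho^2=\mu t$ and $X=X_0+\sum_{n\geq1}X_nt^n$, with norm $\sum n|X_n|$. At $\mu=0$ the equation is solved by $X=X_0$. Its linearization $X_n\mapsto(2n-J)X_n$ is an isomorphism onto the absolutely summable sequences. The implicit function theorem gives a solution for small $\mu$ that is analytic in $\rho^2$, in the initial radii, and in the coefficients of the terms of $F$ proportional to $\rho^2$. The last property covers the limit $\epsilon\to0$ in section 2.2.

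Since $a_1/\rho$ and the other radii are analytic in $\rho^2$ and $a_1/\rho\to1$, the metric is smooth. For the constraint, (\ref{eom}) implies $\dot{\mathcal C}=-2H\mathcal C$, so $\mathcal C\prod a_i^{2n_i}$ is constant. The function $\rho^2\mathcal C$ is analytic in $\rho^2$ and vanishes at $\rho=0$. Thus $\mathcal C$ is bounded, and the constant is zero.

The solution is unique among all those with $X=X_0+O(\rho)$. The difference $\Delta$ of two such solutions obeys $D\Delta=(J+O(\rho))\Delta$. In a norm adapted to $J$, the quantity $|\Delta|/\sqrt\rho$ is then nonincreasing for small $\rho$. It tends to zero as $\rho\to0$, so $\Delta=0$.

\section{Sphere bundle instantons}

The metrics of \cite{LPP} live on $S^{m+2}$ bundles over a positive K\"ahler-Einstein manifold $K$ of real dimension $2n$, with $d=2n+m+2$. We normalize $K$ to have Einstein constant $\lambda$. We first show that the ratio $\mathcal V$ of their volume to that of the Einstein product $S^{m+2}\times K$ is less than one.

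For $m\geq2$ the metrics are
\be
ds^2=\frac{(1-z^2)^n}{\mathcal P}dz^2+\frac{\mathcal P\,(d\chi-2\mathcal A)^2}{(1-\vartheta)^2(1-z^2)^n}
+\frac{1-z^2}{1-\vartheta}\,ds_K^2+\frac{m-1}{\lambda\vartheta}z^2d\Omega_m^2,
\ee
where $d\mathcal A$ is the K\"ahler form and $\mathcal P$ is the polynomial solving
\be
(z^{m-1}\mathcal P)'=\lambda z^{m-2}(1-z^2)^n(\vartheta-z^2).
\ee
The range is $0\leq z\leq x<1$ with $\mathcal P(x)=0$, and $\chi$ has period $4\pi/\kappa\lambda$. In terms of $I_i=\int_0^xz^i(1-z^2)^ndz$, the regularity conditions and the volume ratio are
\be
\vartheta=\frac{I_m}{I_{m-2}},\qquad \kappa=\frac{x^2-\vartheta}{x(1-\vartheta)},\qquad
\mathcal V=\frac{2I_m}{\kappa(1-\vartheta)^{n+1}}\Big(\frac{m-1}{(m+1)\vartheta}\Big)^{m/2}.
\ee
The bundle quantizes $\kappa$, but we may treat these as functions of a continuous $x\in(0,1)$. As $x\to0$, $\mathcal V\to1$. Integrating the derivative of $z^{m-1}(1-z^2)^{n+1}$ gives
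\be
x(1-x^2)\vartheta'=(x^2-\vartheta)\big[m-1-(m+2n+1)\vartheta\big].
\ee
Using this and $I_m'/I_m=x^2\vartheta'/[\vartheta(x^2-\vartheta)]$, one finds
\be
\frac{\kappa'}{\kappa}=\frac{(x^2+\vartheta)(1-\vartheta)-x(1-x^2)\vartheta'}{x(x^2-\vartheta)(1-\vartheta)},\qquad
\frac{\mathcal V'}{\mathcal V}=\frac{\kappa'}{\kappa}\Big(\frac{x\vartheta'}{2\vartheta}-1\Big).
\ee
Now $\vartheta/x^2$ is the mean of $y^2$ on $[0,1]$ with weight $y^{m-2}(1-x^2y^2)^n$. Its derivative is the covariance of $y^2$ with the decreasing function $-2nxy^2/(1-x^2y^2)$, and so is negative. Thus $x\vartheta'<2\vartheta$. Together with $\vartheta<x^2$ this gives $\kappa'>0$ and $\mathcal V'<0$, so $\mathcal V<1$.

For $m=1$, which includes the smooth instantons of \cite{CM}, the explicit metric in \cite{LPP} has $0<\kappa<1$ and
\be
\mathcal V^2=\frac{1-(1-\kappa^2)^{n+1}}{(n+1)\kappa^2}<1.
\ee

It remains to compare $S^{m+2}\times K$ with Nariai. For a manifold $W$ with Einstein constant $\lambda$, the density $\mathcal D(W)=\Vol(W)(\lambda/2\pi e)^{\dim W/2}$ of \cite{CHI} is scale invariant and multiplicative over products. Fujita \cite{Fujita} proved that a K\"ahler-Einstein Fano manifold has $c_1^n\leq(n+1)^n$. Hence
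\be
\mathcal D(K)=\frac{c_1^n}{n!\,e^n}\leq\frac{(n+1)^n}{n!\,e^n}\leq\frac2e=\mathcal D(S^2),
\ee
because the middle bound decreases with $n$. Also
\be
\frac{\mathcal D(S^{i+2})}{\mathcal D(S^i)}=\frac1e\Big(\frac{i+1}{i-1}\Big)^{i/2}>1,
\ee
so $\mathcal D(S^{m+2})\leq\mathcal D(S^{d-2})$. The product $S^{m+2}\times K$ thus has at most the volume of $S^{d-2}\times S^2$, and every one of these sphere bundle instantons has $\sigma<\sigma_N$.

\end{document}
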